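\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sm}{\setminus}

\title{The approximability of robust fault-tolerant facility location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In robust fault-tolerant facility location we open facilities in a metric
space, an adversary who sees them closes up to $k$, and every client connects
to the nearest survivor. All previously known approximation ratios grow
linearly in $k$, even for algorithms that run in time $n^{O(k)}$.

We remove this dependence. We give a $4.31$-approximation algorithm for every
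fixed $k$, a $10.31$-approximation in time $k^{O(k)}n^{O(1)}$, and an
$O(\log k)$-approximation in time polynomial in both $n$ and $k$. All three
follow from one LP-rounding theorem: a $\beta$-approximation for the
adversary's problem yields a $(3\beta+1.31)$-approximation for the planner's.

Next, we determine the approximation threshold for a single failure. We give a
randomized $(2+\eps)$-approximation algorithm, where the best known ratio was
$6.464$, and show that the ratio $2-\eps$ is NP-hard for every fixed $k\ge1$.

Finally, when $k$ is part of the input, we show that no polynomial-time
algorithm has a constant ratio, assuming the Small-Set Expansion Hypothesis and
$\mathrm{P}\ne\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A set of facilities that serves its clients cheaply may serve them very badly
once a few of its members fail. This paper asks how well one can plan for the
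worst such failure, and how the answer depends on the number of facilities
that may be lost.

The Robust Fault-Tolerant Facility Location problem (RFTFL) has the following
input: a set $\F$ of facilities with opening costs $f_i\ge0$, a nonempty set
$\C$ of clients with demands $w_j>0$, a metric $d$ on $\F\cup\C$ in which
points may coincide, and an integer $k$ with $1\le k<|\F|$. We write $n$ for
the size of the input. For $S\subseteq\F$ let $f(S)=\sum_{i\in S}f_i$ and
$c(S)=\sum_j w_j\,d(j,S)$. A \emph{solution} is a set $R\subseteq\F$ of more
than $k$ facilities, and an \emph{attack} on $R$ is a set $A\subseteq R$ of at
most $k$ facilities. The goal is to minimize
\[
 f(R)+V(R),\qquad\mbox{where}\qquad
 V(R)=\max_{A\subseteq R,\ |A|\le k} c(R\sm A).
\]

Without failures this is the Uncapacitated Facility Location problem (UFL),
whose approximability is now understood. Guha and Khuller~\cite{GK} proved a
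lower bound of $1.463\ldots$, and Li~\cite{Li} obtained the ratio $1.488$.
Recent work on iterative randomized rounding closed the remaining
gap~\cite{OAI,BGH,HMM}. Constant ratios are also known for the variant in
which each client pays for a prescribed number of connections~\cite{BSS,HHL}.
That objective is a sum over clients, whereas in RFTFL the clients are coupled
through the adversary's budget.

RFTFL was introduced by Chechik and Peleg~\cite{CP}. The journal version of
their paper obtains the ratio $6.464$ for $k=1$ and $7.464k+1.488$ for every
fixed $k$. Byrka, Ghodsi and Srinivasan~\cite{BGS} gave an LP-rounding
algorithm with ratio $k+5+4/k$, also for fixed $k$. They further showed that
the natural relaxation, which has one scenario for each attack, has
integrality gap at least $k+1$. To our knowledge, no ratio sublinear in $k$
has been obtained since.

Our first result is that planning is, up to a constant factor, no harder than
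attacking. Call $A$ a \emph{$\beta$-attack} on $R$ if
$c(R\sm A)\ge V(R)/\beta$; finding the best attack is known as the
interdiction median problem~\cite{CSM}. We show that any algorithm for
$\beta$-attacks gives a $(3\beta+1.31)$-approximation for RFTFL
(Theorem~\ref{thm:main}). Trying all attacks then gives the ratio $4.31$ for
every fixed $k$. We also design two faster attack algorithms. They lead to the
ratio $10.31$ in time $k^{O(k)}n^{O(1)}$, and to the ratio $O(\log k)$ in
polynomial time for arbitrary $k$ (Corollary~\ref{cor:main}). The last ratio
becomes a constant on planar graphs and in fixed dimension
(Corollary~\ref{cor:planar}).

We get around the integrality gap with inequalities that describe an
\emph{adaptive} adversary: one who selects a region and closes whatever is
open there, provided that the budget suffices. They are in the spirit of the
knapsack-cover inequalities of Carr et al.~\cite{CFLP}. As in that work and
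in~\cite{ASS}, we look for a violated inequality only when rounding fails.

Next we consider a single failure, and give a randomized
$(2+\eps)$-approximation algorithm (Theorem~\ref{thm:one}). The constant $2$
is optimal, since the ratio $2-\eps$ is NP-hard for every fixed $k\ge1$
(Theorem~\ref{thm:two}). Thus one failure already makes the problem strictly
harder than UFL.

Finally, we show that the running time of our constant-factor algorithms is
unlikely to be made polynomial in $k$. Under the Small-Set Expansion
Hypothesis~\cite{RS}, a polynomial-time constant-factor approximation for
arbitrary $k$ implies $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:sse}). Two
gaps remain open: between $2$ and $4.31$ for fixed $k\ge2$, and between a
superconstant ratio and $O(\log k)$ for arbitrary $k$.

\section{LP-rounding for any number of failures}

We first outline the algorithm. It has a scaling parameter $\gamma>2$, and we
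put $\theta=1/\gamma$.

\begin{enumerate}
\item Guess bounds $F$ and $B$ on $f(O)$ and $V(O)$, where $O$ is an optimal
solution.
\item Obtain a fractional opening vector $y$ from the ellipsoid method.
\item Round $y$ to a solution $R$ by opening one facility for each ``bundle''
of fractional mass $\theta$.
\item Compute an attack on $R$. If it does little damage, output $R$.
\item Otherwise, turn the attack into a valid inequality that $y$ violates,
and return to Step~2.
\end{enumerate}

\paragraph{The relaxation.}
Let $N(j,r)=\{i\in\F: d(i,j)<r\}$, and write $y(X)=\sum_{i\in X}y_i$. The
polytope $\mathcal P(F,B)$ has the basic constraints
\begin{equation}\label{eq:basic}
 y\in[0,1]^\F,\qquad y(\F)\ge k+1,\qquad \sum_i f_iy_i\le F.
\end{equation}
Now take any disjoint sets $K,X\subseteq\F$ with $|K|\le k$, and any radii
$r_j\in\{d(i,j)/3: i\in\F\}$ such that $T=\sum_jw_jr_j$ is at least $B$. For
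each such choice, $\mathcal P(F,B)$ also has the constraint
\begin{equation}\label{eq:cut}
 (T-B)\,\frac{y(X)}{k+1-|K|}
 +\sum_{j\in\C} w_jr_j\; y\bigl(N(j,r_j)\sm(K\cup X)\bigr)\ \ge\ T-B .
\end{equation}

\begin{lemma}\label{lem:valid}
If $O$ is a solution with $f(O)\le F$ and $V(O)\le B$, then its indicator
vector lies in $\mathcal P(F,B)$.
\end{lemma}

\begin{proof}
Only (\ref{eq:cut}) needs an argument. If $|O\cap X|\ge k+1-|K|$, the first
term alone is at least $T-B$. Otherwise $O\cap(K\cup X)$ is an attack on $O$.
After this attack, client $j$ pays at least $w_jr_j$ unless $O$ meets
$N(j,r_j)\sm(K\cup X)$. Hence $B$ is at least $T$ minus the sum in
(\ref{eq:cut}).
\end{proof}

\paragraph{Scaling and bundling.}
Let $y$ satisfy (\ref{eq:basic}). We open every facility in
$I=\{i:y_i\ge\theta\}$. The remaining mass is divided greedily into bundles,
a device also used for fault tolerance in~\cite{YC,HHL}. Let $z$ be the
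restriction of $y$ to $\F\sm I$, and repeat the following while the total mass
of $z$ is at least $\theta$.
\begin{itemize}
\item Find a closed ball of smallest radius that is centered at a client and
has $z$-mass at least $\theta$.
\item Choose a vector $b$ with $0\le b\le z$, supported in this ball and of
total mass exactly $\theta$. Subtract $b$ from $z$.
\end{itemize}
We call $b$ a \emph{bundle}, and the radius of the ball its \emph{radius}.
There are $\lfloor\gamma\, y(\F\sm I)\rfloor\le|\F|$ bundles.

The values $\gamma b_i$ form a fractional matching between bundles and
facilities. It covers each bundle exactly once, and each $i\notin I$ at most
$\gamma y_i<1$ times. By integrality of bipartite matching, we can assign to
the bundles \emph{distinct} facilities from their supports, at total cost at
most $\gamma\sum_{i\notin I}f_iy_i$. We open these facilities as well.

The resulting set $R$ has $f(R)\le\gamma F$. Since $y(\F\sm I)\ge k+1-|I|$,
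there are at least $k+1-|I|$ bundles, so $R$ is a solution.

\subsection{Analysis}

The key step is to lift an attack on $R$ back to the fractional solution.

\begin{lemma}\label{lem:cut}
Given an attack $A$ on $R$ with $c(R\sm A)>3\,\frac{\gamma-1}{\gamma-2}\,B$,
we can find in polynomial time a constraint (\ref{eq:cut}) that $y$ violates.
\end{lemma}

\begin{proof}
Take $K=A\cap I$ and $r_j=d(j,R\sm A)/3$. Then
$T>\frac{\gamma-1}{\gamma-2}B$, which is equivalent to
\begin{equation}\label{eq:T}
 \theta(T-B)+\theta T<T-B .
\end{equation}
Call a bundle \emph{lost} if its facility is in $A$, and \emph{surviving}
otherwise. At most $k-|K|$ bundles are lost. Let $x$ be the sum of the lost
bundles, and let $u=y-x$ on $\F\sm I$. Thus $u$ is the sum of the surviving
bundles and of the final vector $z$.

Fix a client $j$ and put $N_j=N(j,r_j)\sm K$. No facility of $R\sm A$ lies in
$N_j$, so $N_j\subseteq\F\sm I$. We claim that $u(N_j)<\theta$. Suppose not.
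The final $z$ has mass less than $\theta$, so the support of some surviving
bundle meets $N_j$. Let $b$ be the first such bundle. Just before $b$ was
formed we had $z\ge u$ on $N_j$, and therefore $z(N_j)\ge\theta$. By the
greedy choice, the radius of $b$ is less than $r_j$. The facility opened for
$b$ is then at distance less than $3r_j=d(j,R\sm A)$ from $j$. This is
impossible, because that facility survives.

Let $X$ be a random set that contains each $i\notin I$ with probability
$x_i/y_i$ (zero if $y_i=0$). Then
\[
 E[y(X)]=\sum_i x_i\le\theta(k-|K|)
 \qquad\mbox{and}\qquad
 E[y(N_j\sm X)]=u(N_j)<\theta .
\]
So the left side of (\ref{eq:cut}) has expectation at most
$\theta(T-B)+\theta T$, and by (\ref{eq:T}) some $X\subseteq\F\sm I$ violates
the constraint. The left side is an affine function of the indicator vector of
$X$, so we find the best $X$ by deciding on each facility separately.
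\end{proof}

\begin{theorem}\label{thm:main}
Suppose we have a subroutine that computes a $\beta$-attack on any given
solution. Then RFTFL has a deterministic $(3\beta+1.31)$-approximation
algorithm whose running time and number of subroutine calls are polynomial in
$n$ and $\beta$.
\end{theorem}

\begin{proof}
Let $\gamma=3\beta+1.305$. The inequality
$3\beta\frac{\gamma-1}{\gamma-2}\le\gamma$ is equivalent to
$0.305\gamma\ge1.305$, and so it holds for all $\beta\ge1$.

Fix $F$ and $B$, and run the ellipsoid method on $\mathcal P(F,B)$. If a query
point $y$ violates (\ref{eq:basic}), we return the violated constraint.
Otherwise we round $y$ to $R$ and compute a $\beta$-attack $A$ on $R$. If
Lemma~\ref{lem:cut} applies to $A$, we return the constraint that it finds. If
it does not, we stop with success, and then
\[
 f(R)\le\gamma F,\qquad V(R)\le\beta\,c(R\sm A)\le\gamma B .
\]
All constraints have polynomial encoding length. Hence, after polynomially
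many queries, the method either succeeds or proves that $\mathcal P(F,B)$ is
empty~\cite{GLS}. By Lemma~\ref{lem:valid}, it succeeds whenever $F\ge f(O)$
and $B\ge V(O)$.

Each of $f(O)$ and $V(O)$ is zero or lies between $2^{-\mathrm{poly}(n)}$ and
$2^{\mathrm{poly}(n)}$. For both $F$ and $B$ we try zero and all powers of
$1+0.005/\gamma$ in this range, and we keep the successful pair with the
smallest $F+B$. Its solution costs at most $(\gamma+0.005)(f(O)+V(O))$.
\end{proof}

\subsection{Computing attacks}

Fix a solution $R$. For a point $x$, let $\rho(x)$ be the $(k+1)$-st smallest
distance from $x$ to a facility of $R$. The function $\rho$ is $1$-Lipschitz,
and at most $k$ facilities of $R$ are at distance less than $\rho(x)$ from
$x$. For $0<\delta\le1$ and an attack $A$, define
\[
 c_\delta(A)=\sum_jw_j\min\{d(j,R\sm A),\,\delta\rho(j)\}
 =\sum_jw_j\int_0^{\delta\rho(j)}
   \mathbf 1\bigl[R\cap N(j,r)\subseteq A\bigr]\,dr .
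\]
Since $d(j,R\sm A)\le\rho(j)$, we have
\begin{equation}\label{eq:trunc}
 \delta\, c(R\sm A)\le c_\delta(A)\le c(R\sm A).
\end{equation}
The integral shows that $c_\delta(A)=\omega_0+\sum_{e\subseteq A}\omega_e$ for
a constant $\omega_0\ge0$ and polynomially many nonempty \emph{hyperedges}
$e\subseteq R$ with weights $\omega_e\ge0$. Each hyperedge is contained in one
of the sets $Y_j=R\cap N(j,\delta\rho(j))$.

Our first algorithm uses the random-separation technique of~\cite{CCC}.

\begin{lemma}\label{lem:fpt}
A $3$-attack can be computed in time $k^{O(k)}n^{O(1)}$.
\end{lemma}

\begin{proof}
By (\ref{eq:trunc}), it suffices to maximize $c_{1/3}$. Join distinct
$i,i'\in R$ by an edge if $d(i,i')<\min\{\rho(i),\rho(i')\}$. This graph has
degrees at most $k-1$. Each $Y_j$ is a clique, because
$d(i,i')<\frac23\rho(j)<\rho(i)$ for all $i,i'\in Y_j$.

Let $A^*$ maximize $c_{1/3}$. Together with its neighbors it has at most $k^2$
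vertices. One can construct in polynomial time a family of colorings of $R$
with $k^4$ colors such that every set of at most $k^2$ vertices is colored
injectively by one of them~\cite{NSS}. For each coloring and each set of at
most $k$ colors, consider the subgraph induced by the vertices of these
colors. For some choice, this subgraph contains $A^*$ and no other neighbor of
$A^*$, so that $A^*$ is a union of its components. Every hyperedge within the
subgraph lies in one component. Finding the best union of components with at
most $k$ vertices is therefore a knapsack problem with capacity $k$, which we
solve by dynamic programming.
\end{proof}

For a polynomial running time, we break $R$ into pieces that the adversary can
afford. A \emph{$k$-packing} is a family of disjoint subsets of $R$, called
\emph{parts}, each of size at most $k$. A set is \emph{intact} if it lies
within one part.

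\begin{lemma}\label{lem:knap}
Given a $k$-packing and $z\in[0,1]^R$ with $z(R)\le k$, we can find in
polynomial time an attack $A$ with
$c_\delta(A)\ge\omega_0+\frac12\sum_{e\ \mathrm{intact}}\omega_e\min_{i\in e}z_i$.
\end{lemma}

\begin{proof}
The \emph{level sets} of a part $Q$ are the sets $\{i\in Q:z_i\ge t\}$ for
$t>0$. Consider the LP that chooses a probability distribution on the level
sets of each part, so that the expected total size is at most $k$. It
maximizes the expected weight of the hyperedges that lie inside a chosen level
set. Taking $t$ uniform in $(0,1]$ shows that its value is at least
$\sum_{e\ \mathrm{intact}}\omega_e\min_{i\in e}z_i$.

A basic optimal solution is integral on all parts except at most one, where it
mixes two sets $L\subset L'$. The integral choices together with $L$ form an
attack, and $L'$ alone forms another. The better of the two has at least half
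of the LP value.
\end{proof}

The next lemma adapts the partitioning scheme of~\cite{CKR,FRT} to radii that
vary from point to point. Let $\mathcal H_k=1+\frac12+\dots+\frac1k$.

\begin{lemma}\label{lem:pad}
For $\delta=1/(32\mathcal H_k)$ there is a random $k$-packing in which each
nonempty $Y_j$ is intact with probability at least $1/2$.
\end{lemma}

\begin{proof}
Choose $t$ uniformly in $(0,1/4]$, and process $R$ in random order. In its
turn, $v$ forms a part from all unclaimed $i\in R$ with $d(i,v)<t\rho(v)$.
Each part has at most $k$ elements.

Say that $v$ \emph{reaches} $Y_j$ if $d(v,Y_j)<t\rho(v)$. Every $v\in Y_j$
does so, as $\rho(v)\ge(1-\delta)\rho(j)>0$. The set $Y_j$ is intact exactly
when the first $v$ to reach it claims all of it. Call $v$ a \emph{candidate}
if it reaches $Y_j$ for $t=1/4$. A candidate satisfies
\[
 d(v,j)<\tfrac14\rho(v)+\delta\rho(j)
 \le\tfrac14\bigl(\rho(j)+d(v,j)\bigr)+\delta\rho(j),
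\]
and hence $d(v,j)<\rho(j)/2$. So there are at most $k$ candidates, and each
has $\rho(v)\ge\rho(j)/2$.

Number the candidates by nondecreasing $a_v=d(v,Y_j)/\rho(v)$. Suppose that
the $\ell$-th candidate $v$ is the first to reach $Y_j$ but does not claim all
of it. The diameter of $Y_j$ is less than $2\delta\rho(j)\le4\delta\rho(v)$,
so $t\in(a_v,a_v+4\delta)$. This has probability at most $16\delta$. For such
$t$ the $\ell-1$ lower-numbered candidates also reach $Y_j$, and $v$ precedes
them with probability $1/\ell$. In total, $Y_j$ fails to be intact with
probability at most $16\delta\mathcal H_k=1/2$.
\end{proof}

\begin{lemma}\label{lem:log}
A $128\mathcal H_k$-attack can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Maximize $\omega_0+\sum_e\omega_e\min_{i\in e}z_i$ over $z\in[0,1]^R$ with
$z(R)\le k$. This is a linear program, and by (\ref{eq:trunc}) its value is at
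least $\delta V(R)$. Associate each hyperedge with a set $Y_j$ that contains
it. By Lemma~\ref{lem:pad}, the hyperedges whose sets $Y_j$ are intact carry
in expectation at least half of $\sum_e\omega_e\min_{i\in e}z_i$. For a
packing that attains the expectation, Lemma~\ref{lem:knap} gives an attack
with $c(R\sm A)\ge\delta V(R)/4$.

We find such a packing by conditional expectations. Only polynomially many
values of $t$ behave differently. Fix $t$ and a prefix of the order. A set
$Y_j$ that has not yet been reached then ends up intact with probability $p/q$,
where $q$ facilities reach it and $p$ of them would claim all of it.
\end{proof}

Theorem~\ref{thm:main}, applied with exhaustive search, with
Lemma~\ref{lem:fpt} and with Lemma~\ref{lem:log}, gives the following.

\begin{corollary}\label{cor:main}
RFTFL has deterministic approximation algorithms with
\begin{itemize}
\item ratio $4.31$ and running time $n^{k+O(1)}$;
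\item ratio $10.31$ and running time $k^{O(k)}n^{O(1)}$;
\item ratio $O(\log(k+1))$ and running time $n^{O(1)}$, with $k$ part of the
input.
\end{itemize}
\end{corollary}

A metric has \emph{padding} $\sigma\ge1$ if, for every $D>0$, one can
efficiently sample a partition into sets of diameter at most $D$ in which each
ball of radius $D/\sigma$ is uncut with probability at least $3/4$. The
padding is constant in Euclidean spaces of fixed dimension, by a randomly
shifted grid, and in graphs that exclude a fixed minor~\cite{KPR}.

\begin{corollary}\label{cor:planar}
In metrics with padding $\sigma$, RFTFL has a randomized polynomial-time
$O(\sigma)$-approximation algorithm, with $k$ part of the input.
\end{corollary}

\begin{proof}
Choose $t$ uniformly in $[0,1)$. For each point with $\rho(x)>0$, round
$\rho(x)$ down to a number $s(x)$ of the form $2^{m+t}$ with $m$ an integer.
For each value $s$, sample a partition with $D=s/2$ and restrict it to
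$\{i\in R:s(i)=s\}$. The part that contains $i$ has diameter less than
$\rho(i)$, so this is a $k$-packing.

Let $\delta=1/(16\sigma)$. With probability at least
$1-\log_2\frac{17}{15}>3/4$, the function $s$ is constant on $Y_j\cup\{j\}$.
As $s(j)/(2\sigma)>\delta\rho(j)$, a nonempty $Y_j$ is intact with probability
at least $1/2$. The first paragraph of the proof of Lemma~\ref{lem:log} now
gives an attack of expected value at least $V(R)/(64\sigma)$. The best of
polynomially many repetitions is a $128\sigma$-attack with high probability,
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{An optimal algorithm for a single failure}

We now let $k=1$ and fix $0<\eps\le1/10$. Like the algorithm of~\cite{CP},
ours opens primary facilities first and then backups in disjoint balls. The
new difficulty, at ratio $2$, comes from primary facilities whose clients
account for a large share of the total cost. We handle it with a constant
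number of guessed facilities, which we call \emph{hubs}.

\begin{enumerate}
\item Guess the expensive facilities of an optimal solution, and the hubs.
\item Open primary facilities by a greedy UFL algorithm in which a client may
use a hub at twice the true distance.
\item Open backups for the primary facilities and for the hubs together, by
rounding one LP.
\end{enumerate}
The algorithm returns the best solution over all guesses. Below we assume that
the guesses are correct.

\paragraph{Making facilities cheap.}
Compute a $4.31$-approximate solution. If its cost is zero we are done.
Otherwise scale the instance so that its cost is $1$, and then
$1/4.31\le\OPT\le1$. Let $O$ be an optimal solution and let
$m=\lceil11/\eps^3\rceil$. If $|O|\le m$, we find $O$ by enumeration.
Otherwise we guess the set $E$ of its $m$ most expensive facilities. We delete
every facility outside $E$ that costs more than the cheapest one in $E$, and
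we make $E$ free. From now on $f$ denotes the modified costs. Every facility
costs at most $\eps^3/11$, so any $11/\eps^2$ facilities together cost at most
$\eps$.

\paragraph{Hubs.}
Assign each client to its nearest facility in $O$. Let $W_o$ and $C_o$ be the
demand and the connection cost assigned to $o\in O$. For a client $j$ assigned
to $o$, put
\[
 u_j=d(j,o)+(f_o+3C_o)/W_o,\qquad\mbox{so that}\qquad
 \sum_jw_ju_j\le f(O)+4c(O)\le4 .
\]
Let $\Lambda=1+1/\eps$. Start with a set $H$ consisting of one arbitrary
facility. Add facilities to $H$ one at a time, as long as some addition lowers
$\sum_jw_j\min\{d(j,H),\Lambda u_j\}$ by more than $\eps$. At the end,
$|H|\le1+4\Lambda/\eps\le4.5/\eps^2$, and
\begin{equation}\label{eq:hub}
 \sum_jw_j\bigl(\min\{d(j,H),\Lambda u_j\}-d(i,j)\bigr)^+\le\eps
 \qquad\mbox{for all }i\in\F .
\end{equation}
Let $O'=O\cup H$ and $M=V(O')-c(O')$. We have $V(O')\le V(O)$, and hence
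$0\le M\le1$. The algorithm guesses $H$. It also guesses a multiple $\hat M$
of $\eps$ with $\frac{M}{1-2\eps}+\eps\le\hat M\le M+5\eps$.

\paragraph{Primary facilities.}
We run the greedy algorithm of Jain et al.~\cite{JMMSV} on the facilities
$\F\sm H$, with a penalty $\pi_j=2d(j,H)$ for leaving client $j$ unserved.
Appendix~\ref{app:greedy} contains a short proof of its guarantee in the form
that we need.

\begin{lemma}\label{lem:greedy}
One can compute in polynomial time a set $R_1\subseteq\F\sm H$ and numbers
$\alpha_j$ such that, with $p_j=\min\{d(j,R_1),\pi_j\}$ and $P=\sum_jw_jp_j$:
\begin{enumerate}
\item[(a)] $p_j\le\alpha_j\le\pi_j$ for all $j$, and
$f(R_1)+P=\sum_jw_j\alpha_j$;
\item[(b)] $\sum_{j\in J}w_j\alpha_j\le f_i+2\sum_{j\in J}w_jd(i,j)$ for all
$i\in\F\sm H$ and $J\subseteq\C$.
\end{enumerate}
\end{lemma}

Group the clients by their nearest facility in $O'$. Using (b) for the groups
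of $O'\sm H$, and $\alpha_j\le\pi_j$ for the groups of $H$, we obtain
\begin{equation}\label{eq:primary}
 f(R_1)+P\le f(O)+2c(O')\le2 .
\end{equation}
Let $Q=R_1\cup H$ and $a_j=d(j,Q)$, and note that $a_j\le p_j$. We also have
$a_j\le u_j$. Indeed, let $j$ be assigned to $o\in O$. The bound is clear if
$o\in H$. Otherwise (b) gives a client $j'$ assigned to $o$ with
$\alpha_{j'}+d(j',o)\le(f_o+3C_o)/W_o$, and then
$a_j\le d(j,o)+d(o,j')+a_{j'}\le u_j$.

\subsection{What the backups must achieve}

Consider first the failure of $i\in R_1$. Let $J_i$ be the set of clients
whose nearest facility in $Q$ is $i$, with ties broken arbitrarily. Define
\[
 g_i(s)=\sum_{j\in J_i}w_j\min\{s,\ d(j,H)-a_j\},\qquad
 r_i=\sup\{s\ge0: g_i(s)\le\hat M\}.
\]
Call $i$ \emph{exposed} if $d(i,Q\sm\{i\})>2r_i$. For an exposed $i$, let
$B_i=\{i'\in\F\sm\{i\}:d(i,i')\le r_i\}$.

\begin{lemma}\label{lem:light}
The sets $B_i$ are pairwise disjoint, and each meets $O'$. If $R\supseteq Q$
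meets all of them, then $c(R\sm\{i\})\le P+2\hat M$ for every $i\in R_1$.
\end{lemma}

\begin{proof}
Distinct exposed facilities $i$ and $i'$ have $d(i,i')>r_i+r_{i'}$, which
gives disjointness.

Let $s$ be the second smallest distance from $i$ to a facility of $O'$. To see
that $B_i$ meets $O'$, it suffices to show that $g_i(s)\le\hat M$. Suppose
that, in the solution $O'$, the facility nearest to $i$ fails. The distance of
a client $j\in J_i$ with $u_j\le\eps s$ rises from at most $\eps s$ to at least
$s-a_j\ge(1-\eps)s$. The total rise in cost is at most $M$, so these clients
contribute at most $M/(1-2\eps)$ to $g_i(s)$. Every other client of $J_i$ has
$a_j+s\le\Lambda u_j$, and hence
\[
 \min\{s,\ d(j,H)-a_j\}\le\min\{d(j,H),\Lambda u_j\}-d(i,j).
\]
By (\ref{eq:hub}), these clients contribute at most $\eps$.

For the last statement, let $i\in R_1$ and $s'=d(i,R\sm\{i\})$. Whether or not
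$i$ is exposed, $s'\le2r_i$. When $i$ fails, a client of $J_i$ can use a hub
or the facility of $R\sm\{i\}$ nearest to $i$. Thus
$c(R\sm\{i\})\le c(Q)+g_i(s')$. Since $g_i$ is concave and $g_i(0)=0$, we have
$g_i(s')\le2g_i(s'/2)\le2\hat M$.
\end{proof}

Consider next the failure of a hub $h$. Let $h'$ be the facility of
$\F\sm\{h\}$ nearest to $h$. Let $Z_h$ be the set of clients with
$\pi_j<d(j,R_1)$ whose nearest hub is $h$, again with ties broken arbitrarily,
and let $P_h=\sum_{j\in Z_h}w_jp_j$. The saving that a set $S$ offers to these
clients is
\[
 \phi_h(S)=\sum_{j\in Z_h}w_j
   \Bigl(d(j,h')-d\bigl(j,(S\cup\{h'\})\sm\{h\}\bigr)\Bigr).
\]
For $j\in Z_h$ and $i\ne h$ we have
$d(j,h')\le d(j,h)+d(h,i)\le2d(j,h)+d(j,i)=p_j+d(j,i)$. Therefore
$0\le\phi_h\le P_h$.

\begin{lemma}\label{lem:heavy}
If $R\supseteq Q\cup\{h'\}$ and $\phi_h(R)\ge\phi_h(O')/2-4\eps$, then
$c(R\sm\{h\})\le P+M+4\eps$.
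\end{lemma}

\begin{proof}
A client $j\notin Z_h$ is within distance $p_j$ of $Q\sm\{h\}$. For the
clients of $Z_h$, the assumption and the bound $\phi_h\le P_h$ give
$\phi_h(R)\ge\phi_h(O')-P_h/2-4\eps$. Hence
\[
 \sum_{j\in Z_h}w_jd(j,R\sm\{h\})
 \le\sum_{j\in Z_h}w_jd(j,O'\sm\{h\})+P_h/2+4\eps .
\]
The sum on the right is at most $M+\sum_{j\in Z_h}w_jd(j,O')$. This is at most
$M+P_h/2$, because $d(j,O')\le d(j,h)=p_j/2$.
\end{proof}

\subsection{Opening the backups}

We meet both kinds of requirements while paying for $O'$ only once. The method
follows that of~\cite{CVZ} for several submodular objectives.

Each $\phi_h$ is a weighted coverage function. Its elements are the pairs
$(j,r)$ with $j\in Z_h$ and $0\le r<d(j,h')$, with weight $w_j\,dr$. Such a
pair is covered by the facilities $i\ne h$ with $d(i,j)\le r$. Merging equivalent
pairs leaves polynomially many elements $e$, each with a weight $\omega_e$ and
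a covering set $\F_e$.

Build a set $S_0$ by adding facilities as long as some addition raises
$\sum_h\phi_h(S_0)$ by more than $\eps^2$. Since $\sum_hP_h\le P\le2$, we have
$|S_0|\le2/\eps^2$. For each hub, guess the largest multiple $\lambda_h$ of
$\eps$ that is at most $\phi_h(O')$. Then minimize $\sum_if_iy_i$ over
$y\in[0,1]^\F$, subject to
\[
 y(B_i)\ge1\ \mbox{ for all exposed }i,\qquad
 \sum_{e\ \mathrm{of}\ \phi_h}\omega_e\min\{1,y(\F_e)\}\ge\lambda_h
 \ \mbox{ for all }h\in H .
\]
By Lemma~\ref{lem:light}, the indicator vector of $O'$ is feasible for this
linear program.

Choose $0\le y'\le y$, supported on the sets $B_i$, with $y'(B_i)=1$ for each
exposed $i$. We perform the following independent trials. For each exposed
$i$, select one facility of $B_i$ according to $y'$. For each $i\in\F$, select
$i$ with probability $y_i-y'_i$. Let $S$ consist of $S_0$ and the selected
facilities. The output is $R=Q\cup\{h':h\in H\}\cup S$.

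\begin{lemma}\label{lem:conc}
With probability at least $2/3$, the selected facilities cost at most
$f(O')+3\eps$, and $\phi_h(S)\ge\phi_h(O')/2-4\eps$ for all $h\in H$.
\end{lemma}

\begin{proof}
The trials miss $\F_e$ with probability at most $e^{-y(\F_e)}$. Hence
$E[\phi_h(S)]\ge(1-1/e)\lambda_h\ge(\phi_h(O')-\eps)/2$.

Let $D_t$ be the decrease in $\phi_h(S)$ when trial $t$ is left out. A trial
selects at most one facility, so $0\le D_t\le\eps^2$ by the choice of $S_0$.
Each element is counted in at most one $D_t$, so $\sum_tD_t\le P_h$. The
Efron--Stein inequality gives
$\mathrm{Var}[\phi_h(S)]\le E[\sum_tD_t^2]\le\eps^2P_h$.

The total cost of the trials has mean at most $f(O')\le1+\eps$, and variance
at most $(1+\eps)\eps^3/11\le\eps^2$. All these variances sum to at most
$3\eps^2$. By Chebyshev's inequality, with probability at least $2/3$ none of
the variables deviates from its mean by more than $3\eps$.
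\end{proof}

\begin{theorem}\label{thm:one}
For every fixed $\eps>0$, RFTFL with $k=1$ has a randomized polynomial-time
algorithm that returns a $(2+\eps)$-approximate solution with high
probability.
\end{theorem}

\begin{proof}
Assume the event of Lemma~\ref{lem:conc}. The failure of a facility outside
$Q$ leaves a connection cost of at most $P$. Lemmas~\ref{lem:light}
and~\ref{lem:heavy} cover the other failures, so $V(R)\le P+2M+10\eps$.

The hubs, the facilities $h'$ and the set $S_0$ number at most $11/\eps^2$,
and so they cost at most $\eps$. Since $f(O')\le f(O)+\eps$, we get
$f(R)\le f(R_1)+f(O)+5\eps$. By (\ref{eq:primary}),
\[
 f(R)+V(R)\le2f(O)+2c(O')+2M+15\eps\le2f(O)+2V(O)+15\eps .
\]
Restoring the original costs adds at most the cost of $E$, which is not
counted in $f(O)$. The true cost is therefore at most
$2\,\OPT+15\eps\le(2+65\eps)\OPT$. There are $n^{O(1/\eps^3)}$ guesses.
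Rescaling $\eps$ and repeating the rounding completes the proof.
\end{proof}

\section{Hardness of approximation}

\subsection{A fixed number of failures}

\begin{theorem}\label{thm:two}
For every fixed $k\ge1$ and $\eps>0$, it is NP-hard to approximate RFTFL
within a factor of $2-\eps$.
\end{theorem}

\begin{proof}
For every $\eta>0$, given a set system and a number $\tau$, it is NP-hard to
distinguish whether some cover has at most $\tau$ sets or every cover has at
least $2\tau/\eta$ sets~\cite{DS}. Create a location for each element and for
each set. A set is at distance $1$ from its elements, and all other distinct
locations are at distance $2$. Each element hosts a client of unit demand and
$k$ free facilities. Each set hosts one facility of cost $\eta/\tau$.

In the first case, open the free facilities and the small cover. An attack
that closes all free facilities of one element closes nothing else. The cost
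is thus at most $1+\eta$. In the second case, a solution with opening cost
below $2$ leaves some element uncovered. Closing the facilities at this
element forces a connection cost of $2$.
\end{proof}

\subsection{An unbounded number of failures}

The Small-Set Expansion Hypothesis (SSEH)~\cite{RS} states that for every
$\eta>0$ there is a $\delta>0$ for which the following two cases are NP-hard
to distinguish in a regular graph. Either some set with a $\delta$ fraction of
the vertices has edge expansion at most $\eta$, or all such sets have edge
expansion at least $1-\eta$.

If every vertex of a graph hosts a client and a facility, then a good attack
is a small set whose vertices are far from its complement. For an integer $L$,
define the \emph{depth} of a vertex set $U$ as
\[
 D_L(U)=\sum_{v\in U}\min\{L,\ \mathrm{dist}(v,\overline U)\},
\]
where $\mathrm{dist}$ is the shortest-path distance. In
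Appendix~\ref{app:sse} we derive the following from a theorem of Raghavendra,
Steurer and Tulsiani~\cite{RST}.

\begin{lemma}\label{lem:depth}
Assume SSEH. There is an absolute integer constant $\Delta$ with the following
property. For every integer $L\ge2$ there is an integer $q>4$ such that, for
every $\xi>0$, these two cases are NP-hard to distinguish in a graph with $N$
vertices.
\begin{description}
\item[Yes:] some set $U$ with $|U|\le2N/q$ has $D_L(U)\ge LN/(4q)$.
\item[No:] every set $U$ with $|U|\le4N/q$ has $D_L(U)\le3\Delta|U|+\xi N$.
\end{description}
\end{lemma}

The lemma shows that attacks are hard to find. This alone does not make
planning hard, because a planner can protect a graph without locating its weak
spot. We therefore present many graphs at once, too many to protect them all.
The planner's choice of a graph to neglect then reveals a little information.
By a theorem of Agrawal and Arvind~\cite{AA}, Beigel, Kummer and
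Stephan~\cite{BKS}, and Ogihara~\cite{Ogi}, a little is enough.

\begin{theorem}[\cite{AA,BKS,Ogi}]\label{thm:mc}
Suppose that, for some constant $t$, a polynomial-time algorithm maps any $t$
Boolean formulas to a vector in $\{0,1\}^t$ that differs from the indicator
vector of the satisfiable ones. Then $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{theorem}\label{thm:sse}
Assume SSEH. If RFTFL, with $k$ part of the input, has a deterministic
polynomial-time constant-factor approximation algorithm, then
$\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Let the ratio of the algorithm be the integer $\alpha$. Put $c_0=12\Delta+6$
and $L=4\alpha c_0+1$, and take $q$ from Lemma~\ref{lem:depth}. Then put
$t=\alpha c_0Lq$ and $\xi=1/(tq)$. Given $t$ formulas, apply the reduction of
Lemma~\ref{lem:depth} to each. This gives graphs $G_1,\dots,G_t$ with
$N_1,\dots,N_t$ vertices.

The locations of our instance are the vertices of the disjoint union of these
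graphs, with the metric $\min\{L,\mathrm{dist}\}$. Let $K=qN_1\cdots N_t$ and
$k=4K/q$. Each vertex of $G_a$ hosts
\begin{itemize}
\item a client of demand $q/N_a$,
\item $K/N_a$ free facilities, and
\item $LK/N_a$ \emph{paid} facilities, each of cost $1/(LK)$.
\end{itemize}
The instance has polynomial size, as $t$ is a constant. Run the algorithm, and
let $G_a$ be a graph in which its solution $R$ has the fewest paid facilities.
We claim that formula $a$ cannot be the only satisfiable one. By
Theorem~\ref{thm:mc}, this completes the proof.

Suppose that $G_a$ is a Yes instance and that all the others are No instances.
We first show that $\OPT\le c_0$. Open all free facilities and all paid
facilities of $G_a$, at cost $1$. Consider any attack, and let $U_b$ be the
set of vertices of $G_b$ that lose all their open facilities. The clients of
$G_b$ pay $(q/N_b)D_L(U_b)$. The attack has size at most $k$, so
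\[
 \frac{L|U_a|}{N_a}+\sum_{b\ne a}\frac{|U_b|}{N_b}\le\frac kK=\frac4q .
\]
Hence the clients of $G_a$ pay at most $4$. By the No condition, all other
clients together pay at most $12\Delta+tq\xi=12\Delta+1$. The total cost is at
most $c_0$.

It follows that $R$ costs at most $\alpha c_0$. It therefore contains at most
$\alpha c_0LK$ paid facilities, and at most $K/q$ of them are in $G_a$. Let
$U$ be the set given by the Yes condition in $G_a$. Close the paid facilities
of $R$ in $G_a$, and the free facilities of $R$ in $U$. These are at most
$3K/q\le k$ facilities. The clients of $U$ then pay at least
$(q/N_a)D_L(U)\ge L/4>\alpha c_0$, a contradiction.
\end{proof}

\appendix
\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{The greedy algorithm with penalties}\label{app:greedy}

This appendix proves Lemma~\ref{lem:greedy}.

\paragraph{Algorithm.}
Start with $R_1=\emptyset$ and let a time parameter $t$ grow from zero. The
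current \emph{value} of client $j$ is $v_j=\min\{t,d(j,R_1),\pi_j\}$. We
maintain
\begin{equation}\label{eq:bid}
 \sum_jw_j\bigl(v_j-d(i,j)\bigr)^+\le f_i
 \qquad\mbox{for all }i\in\F\sm H .
\end{equation}
Whenever equality holds for some $i\notin R_1$, we add it to $R_1$, one
facility at a time. Nothing changes after time $\max_j\pi_j$, and the final
value of $v_j$ is $p_j$. Let $\alpha_j$ be the largest value that $v_j$ takes.

\paragraph{Analysis.}
The value $v_j$ equals $t$ until time $\alpha_j$ and never increases
afterwards. Opening $i$ lowers $\sum_jw_jv_j$ by exactly $f_i$. This
proves~(a).

For (b), fix $i$. By (\ref{eq:bid}), it suffices to find a moment at which
$v_j\ge\alpha_j-d(i,j)$ for all $j$. If no facility is ever opened, the final
moment works. Otherwise let $t$ be the first time at which $d(i,R_1)\le t$.
Then $\alpha_j\le t+d(i,j)$ for all $j$. Consider time $t$, just before any
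openings that occur at this time. At that moment $d(i,R_1)\ge t$. If $v_j=t$
or $v_j=\pi_j$, the required inequality is immediate. Otherwise
$v_j=d(j,R_1)<t$. In this case $\alpha_j\le t$, and $v_j\ge t-d(i,j)$ by the
triangle inequality. \qed

\section{From small-set expansion to depth}\label{app:sse}

This appendix proves Lemma~\ref{lem:depth}. In a weighted graph, let $\mu(S)$
be the fraction of the total degree that lies in $S$. Let $\Phi(S)$ be the
weight of the edges leaving $S$, divided by the total degree of $S$.
Theorem~3.5 of~\cite{RST} states that, under SSEH, for every integer $q$ and
all $\eps,\zeta>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item There are $q$ disjoint sets $S$, each with $\mu(S)=1/q$ and
$\Phi(S)\le\eps+o(\eps)$.
\item Every set $S$ has $\Phi(S)\ge\Psi_\eps(\mu(S))-\zeta/\mu(S)$.
\end{itemize}
Here $\Psi_\eps$ is the expansion profile of the Gaussian graph with
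correlation $1-\eps/2$. We only use the standard fact that
$\Psi_\eps(\mu)\to1$ as $\mu\to0$.

\paragraph{Choice of parameters.}
Fix a constant $\Delta\ge2$ for which one can construct, on any number of
vertices, an expander with the following properties. Its degrees are less than
$\Delta$, and every set of at most half of its vertices has at least as many
outgoing edges as vertices. Parallel edges are allowed.

Given $L$, put $\eta=1/(2\Delta^L)$. Choose $\eps$ so that the expansion in
the first case is at most $\eta/2$. Choose $q\ge18$ so that
$\Psi_\eps(\mu)\ge1/2$ for all $\mu\le9/q$. Given $\xi$, put $\xi'=\xi/(3L)$
and $\zeta=\xi'/2$.

Scale the edge weights and round them to polynomially bounded integers. This
changes all normalized volumes and cuts by an arbitrarily small constant. We
obtain a multigraph $G$ of total degree $N$. Write $\vol(S)$ for the total
degree of $S$ in $G$. In the first case, some $S$ has
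$N/(2q)\le\vol(S)\le2N/q$ and $\cut_G(S)\le\eta\,\vol(S)$. In the second case,
every $S$ with $\vol(S)\le8N/q$ has $\cut_G(S)\ge\vol(S)/2-\xi'N$.

\paragraph{Reducing the degree.}
As in~\cite{PY}, replace each vertex of $G$ by a \emph{cloud} that has one
vertex for each incident edge-end, and place an expander on every cloud. The
new graph has $N$ vertices and degrees at most $\Delta$. It is the output of
the reduction.

\paragraph{The Yes case.}
Let $U$ be the union of the clouds of $S$. Then $N/(2q)\le|U|\le2N/q$, and at
most $\eta|U|$ edges leave $U$. A vertex of $U$ at distance less than $L$ from
$\overline U$ is within distance $L-2$ of the inner end of such an edge. There
are at most $\eta|U|\Delta^L=|U|/2$ such vertices. Hence
$D_L(U)\ge L|U|/2\ge LN/(4q)$.

\paragraph{The No case.}
Let $|U|\le4N/q$. Let $S$ be the set of vertices of $G$ that have more than
half of their cloud in $U$, so that $\vol(S)\le2|U|\le8N/q$. Let $b$ be the
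size of the symmetric difference between $U$ and the union of these clouds. At
least $b$ expander edges leave $U$, and so do at least $\cut_G(S)-b$ edges of
$G$. Therefore
\[
 \cut(U)\ge b\qquad\mbox{and}\qquad
 \cut(U)\ge\cut_G(S)\ge(|U|-b)/2-\xi'N .
\]
Together these give $\cut(U)\ge|U|/3-\xi'N$.

Apply this bound to the sets $U_s=\{v\in U:\mathrm{dist}(v,\overline U)\ge s\}$
for $s=1,\dots,L$. Every edge leaving $U_s$ has its inner end in
$U_s\sm U_{s+1}$, and so
\[
 |U_s|/3-\xi'N\le\Delta\bigl(|U_s|-|U_{s+1}|\bigr).
\]
Summing over $s$ yields
$D_L(U)=\sum_{s=1}^L|U_s|\le3\Delta|U|+3L\xi'N=3\Delta|U|+\xi N$. \qed

\end{document}
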